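\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Sig}{\operatorname{Sig}}
\newcommand{\logSig}{\operatorname{logSig}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Polynomial log-signatures and straight lines]{A short proof that rectifiable paths with polynomial log-signature are straight lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60L10, 15A69}
\keywords{Signature, log-signature, shuffle identity}

\begin{document}

\begin{abstract}
The log-signature of a rectifiable path is the logarithm of its series of iterated integrals.
Friz, Lyons and Seigal showed that, among reduced paths, only straight lines have a log-signature with finitely many terms.
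Their three proofs rest on rough path theory, and they asked for one that stays within rectifiable paths.
We give such a proof, in about a page.
It uses the product rule and the Stone--Weierstrass theorem.
It needs no uniqueness theorem for the signature, no growth estimate and no Lie theory.
\end{abstract}

\maketitle

\section{Introduction and main result}

A path $\gamma:[0,1]\to\RR^d$ is \emph{rectifiable} when it is continuous and has bounded variation.
Fix a basis $e_1,\dots,e_d$ of $\RR^d$, and write $\gamma_1,\dots,\gamma_d$ for the coordinates of the path.
An element of the tensor algebra $T((\RR^d))$ is a formal series $T=\sum_w T_w e_w$.
Here $w=i_1\cdots i_k$ runs over words in the letters $1,\dots,d$, and $e_w=e_{i_1}\otimes\cdots\otimes e_{i_k}$.
The words of length $k$ make up \emph{level} $k$.

The \emph{indefinite signature} of $\gamma$ is the solution $\bS(t)=\sum_w S_w(t)e_w$ of $d\bS=\bS\otimes d\gamma$ with $\bS(0)=1$.
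It does not depend on the basis or on translations of $\gamma$.
Its coefficients are the iterated Riemann--Stieltjes integrals
\begin{equation}\label{eq:def}
S_\emptyset(t)=1,\qquad S_{wi}(t)=\int_0^t S_w\,d\gamma_i .
\end{equation}
They satisfy the \emph{shuffle identity} \cite{Ree}
\begin{equation}\label{eq:shuffle}
S_u(t)\,S_w(t)=\sum_z S_z(t),
\end{equation}
where $z$ runs over the interleavings of $u$ and $w$, with multiplicity.
This follows, by induction on the total length of the two words, from the product rule
$d(S_{ui}S_{wj})=S_uS_{wj}\,d\gamma_i+S_{ui}S_w\,d\gamma_j$.

The \emph{signature} is $\Sig(\gamma):=\bS(1)$, and the \emph{log-signature} is
\[
\logSig(\gamma):=\sum_{k\ge1}\frac{(-1)^{k-1}}{k}\,(\bS(1)-1)^{\otimes k}.
\]
It is called \emph{polynomial} if it vanishes above some level.

\begin{example}[Paths in a line]\label{ex:line}
Let $\gamma(t)=\tau(t)a+b$, where $a,b\in\RR^d$ and $\tau$ is a real rectifiable path with $\tau(0)=0$.
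Since $\int_0^t\tau^k\,d\tau=\tau(t)^{k+1}/(k+1)$, we have $\bS(t)=\exp(\tau(t)a)$.
The log-signature is the vector $\tau(1)a$.
When $\tau$ is an increasing bijection of $[0,1]$, the path is a reparametrised and translated \emph{straight line}.
\end{example}

Following \cite{FLS}, a path is \emph{reduced} if $\Sig(\gamma|_{[s,t]})\neq1$ whenever $s<t$.
By Chen's identity $\bS(t)=\bS(s)\otimes\Sig(\gamma|_{[s,t]})$, this says that $t\mapsto\bS(t)$ is injective.
The result we reprove is the following.

\begin{theorem}[{Friz, Lyons and Seigal \cite[Theorem 1.4]{FLS}}]\label{thm:main}
Let $\gamma$ be rectifiable and reduced.
Then $\logSig(\gamma)$ is polynomial if and only if $\gamma$ is a straight line, up to reparametrisation and translation.
\end{theorem}

Three proofs are given in \cite{FLS}, all through rough paths, and Section~4 of that paper poses the problem of working with rectifiable paths alone.
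We do so by showing directly that the path never leaves the line through its endpoints.

Section~\ref{sec:proof} contains the whole proof.
In Section~\ref{sec:beyond} we adapt it to paths that are not reduced or not rectifiable.
We compare it with earlier work, and credit its ingredients, in Section~\ref{sec:earlier}.
We end with a piecewise linear example in Section~\ref{sec:PL}.

\section{Proof of main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Straight lines have polynomial log-signature, by Example~\ref{ex:line}.
Conversely, suppose that $\ell:=\logSig(\gamma)$ vanishes above level $N\geq1$.
Translate so that $\gamma(0)=0$, and choose the basis so that $\gamma(1)$ is a multiple of $e_1$.
Fix a letter $i\neq1$ and put $x:=\gamma_i$, so that $x(0)=x(1)=0$.
We will show that $x$ is identically zero.

\smallskip
\underline{Step 1:} We show that $\int_0^1 S_w\,x^N dx=0$ for every word $w$.
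Define two linear maps on $T((\RR^d))$ by their action on words.
The map $D$ deletes one occurrence of the letter $i$, summed over all occurrences.
The map $R$ deletes the last letter if it is $i$, and sends all other words to zero.
Both lower the level by one, and
\[
D(A\otimes B)=DA\otimes B+A\otimes DB,\qquad R(A\otimes B)=A\otimes RB,
\]
the second rule holding when $B$ has no constant term.
The coefficient of $w$ in $DT$ is the sum of $T_z$ over all ways to obtain $z$ by inserting $i$ into $w$.
The coefficient of $w$ in $RT$ is $T_{wi}$.
So \eqref{eq:shuffle} with $u=i$, and \eqref{eq:def}, read
\begin{equation}\label{eq:DR}
D\bS(t)=x(t)\,\bS(t),\qquad R\bS(1)=\int_0^1\bS\,dx .
\end{equation}

Write $\bS(1)=\exp(\ell)=1+F\otimes\ell$, where $F:=\sum_{k\ge0}\ell^{\otimes k}/(k+1)!$.
Since $x(1)=0$, we have $D\bS(1)=0$.
By the product rule, $D$ then kills every power series in $\bS(1)-1$.
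Hence $D\ell=0$ and $DF=0$.
Applying $D^N$ to the second equation in \eqref{eq:DR}, and using the first under the integral, we obtain
\begin{equation}\label{eq:key}
\int_0^1 \bS\,x^N dx\;=\;D^NR\,\bS(1)\;=\;D^N(F\otimes R\ell)\;=\;F\otimes D^NR\ell .
\end{equation}
The right side is zero, because $D^NR$ lowers the level by $N+1$.

\smallskip
\underline{Step 2:} We deduce that $x=0$.
Let $\cA\subset C[0,1]$ be the linear span of the functions $S_w$.
It contains the constants, and it is an algebra by \eqref{eq:shuffle}.
It separates the points of $[0,1]$, since $\gamma$ is reduced.
By the Stone--Weierstrass theorem, $\cA$ is dense in $C[0,1]$.
The finite signed measure $x^Ndx$ annihilates $\cA$ by Step~1, so it is the zero measure.
Therefore
\[
x(t)^{N+1}=(N+1)\int_0^t x^Ndx=0\qquad\text{for all }t .
\]

\smallskip
\underline{Step 3:} We identify the path.
As $i\neq1$ was arbitrary, $\gamma=\gamma_1e_1$, and $\bS(t)=\exp(\gamma_1(t)e_1)$ by Example~\ref{ex:line}.
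Since $\bS$ is injective, the continuous function $\gamma_1$ is injective, hence strictly monotone.
Thus $\tau:=\gamma_1/\gamma_1(1)$ is an increasing bijection of $[0,1]$, and $\gamma(t)=\tau(t)\gamma(1)$.
\end{proof}

\begin{remark}\label{rem:general}
Identity \eqref{eq:key} holds for every rectifiable path and every $N\ge0$.
The hypothesis on $\ell$ is used only in the sentence that follows it, and reducedness only in Steps~2 and~3.
\end{remark}

\section{Beyond reduced and rectifiable paths}\label{sec:beyond}

Two further statements of \cite{FLS} also follow from Step~1.
We keep the notation and normalisations of Section~\ref{sec:proof}.
The first statement drops reducedness.
It could be obtained by passing to the reduced path with the same signature \cite{HL}, but that is not necessary.

\begin{corollary}[{cf.\ \cite[Corollary 5.1]{FLS}}]
If a rectifiable path $\gamma$ has polynomial log-signature, then $\logSig(\gamma)=\gamma(1)-\gamma(0)$.
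\end{corollary}

\begin{proof}
Take $c>\max|x|$ and $q_n(y):=1-(1-(y/c)^{2N})^n$.
On $[-c,c]$ these polynomials take values in $[0,1]$, and they tend to $1$ except at $y=0$.
Hence $x_n(t):=\int_0^{x(t)}q_n(y)\,dy$ converges uniformly to $x(t)$, and it vanishes at $t=0$ and $t=1$.
Let $f\in\cA$.
Since $y^N$ divides $q_n$, and $\cA$ is an algebra containing $x$, Step~1 and integration by parts give
\[
0=\int_0^1 f\,q_n(x)\,dx=-\int_0^1x_n\,df\;\longrightarrow\;-\int_0^1x\,df=\int_0^1f\,dx .
\]
So $\int_0^1f\,d\gamma_i=0$ for all $f\in\cA$ and $i\neq1$.
A word containing a letter other than $1$ has the form $wi1\cdots1$, with $i\ne1$ and $k\ge0$ final ones.
By Fubini's theorem its coefficient in $\Sig(\gamma)$ is
\[
\frac1{k!}\int_0^1S_w(t)\,\bigl(\gamma_1(1)-\gamma_1(t)\bigr)^k\,d\gamma_i(t)=0 .
\]
The remaining words give $\Sig(\gamma)=\exp(\gamma_1(1)e_1)$.
\end{proof}

The second statement concerns continuous paths of finite $p$-variation, with $1\le p<2$.
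For these, \eqref{eq:def} is read as a Young integral \cite{Young}; see \cite[Chapter 6]{FV}.
Young integrals of such paths again have finite $p$-variation, obey the product and chain rules, and satisfy
\begin{equation}\label{eq:young}
\Bigl|\int_0^1g\,dx\Bigr|\le C_p\bigl(\|g\|_\infty+\|g\|_{p\text{-var}}\bigr)\|x\|_{p\text{-var}} .
\end{equation}

\begin{theorem}[{\cite[Theorem 3.1]{FLS}}]
Theorem~\ref{thm:main} remains true for reduced continuous paths of finite $p$-variation, where $1\le p<2$.
\end{theorem}

\begin{proof}
Example~\ref{ex:line}, Steps~1 and~3 and the density of $\cA$ are unchanged.
Only the end of Step~2 needs replacing, as $dx$ may not be a measure.
Suppose that $x(s)=2c\neq0$ for some $s\in(0,1)$.
Changing the sign of $e_i$ if necessary, assume $c>0$.
Choose $s'\in(s,1)$ with $x>c$ on $[s,s']$.
By density, there is $f\in\cA$ with $f>1$ on $[0,s]$ and $f<0$ on $[s',1]$.
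Let $\chi$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.
Let $h\geq0$ be smooth, non-zero and supported in $(0,c)$.

Step~1 gives $\int_0^1P(f)Q(x)x^Ndx=0$ for all polynomials $P$ and $Q$.
Let $P\to\chi$ and $Q\to h$ in $C^1$ on the ranges of $f$ and $x$.
The integrands converge uniformly and in $p$-variation, so \eqref{eq:young} lets us pass to the limit.
The limiting integrand vanishes on $[s,1]$, and we get the contradiction
\[
0=\int_0^1\chi(f)h(x)x^Ndx=\int_0^sh(x)x^Ndx=\int_0^{2c}h(y)y^Ndy>0 .\qedhere
\]
\end{proof}

\section{Connections to earlier work}\label{sec:earlier}

The first two proofs in \cite{FLS} realise $t\mapsto\exp(t\ell)$ as the indefinite signature of a rough path.
They compare it with $\bS$ using the uniqueness of reduced rough paths, due to Boedihardjo, Geng, Lyons and Yang \cite[Lemma 4.6]{BGLY}.
The third proof, suggested by Boedihardjo, shows that $\ell$ has degree one using the lower bound of Boedihardjo, Geng and Souris \cite[Theorem 2.2]{BGS} on the signature of a pure rough path.
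A uniqueness theorem is then needed to pass from the signature to the path.

Recent work offers another route of this two-stage kind.
Lyons and Sidorova \cite{LS} asked which paths have a log-signature with infinite radius of convergence.
Boguslavskaya \cite{Bog} shows that their signatures are conjugate to those of straight lines.
Her argument begins by bounding the growth of eigenvalues when $\ell$ is evaluated on complex matrices.
For polynomial $\ell$, such a bound can be used to exclude a top degree above one.
One can then finish with the uniqueness theorem of Hambly and Lyons \cite{HL}, which now has an elementary proof, by Schachermayer, Teichmann and Tissot-Daguette \cite{STT}, via winding numbers and trees.
The proof in Section~\ref{sec:proof} has neither stage.
It uses no matrices and no decay of the signature, it never compares two paths, and it does not use that $\ell$ is a Lie series.

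The tools of our proof are known.
Combining the shuffle identity with the Stone--Weierstrass theorem is a standard device, found in \cite[Section 5]{HL}.
The density of $\cA$ in Step~2 is \cite[Proposition 2.4]{STT} for an injective $\bS$.
The maps $D$ and $R$ are the adjoints of shuffling with a letter and of appending a letter; see \cite{Reu}.
The formula $R\exp(\ell)=F\otimes R\ell$ is a chain rule as in the free differential calculus of Fox \cite{Fox}.

The closest precedent for Step~1 is due to Boedihardjo, Geng and Wang \cite[Theorem 3.1]{BGW}, building on \cite{LS}.
They also turn a hypothesis on the log-signature into the vanishing of line integrals.
For a planar path with $\gamma(0)=0$ and $\gamma_1(1)=1$, they show by matrix developments that infinite radius of convergence forces $\int_0^1e^{2\pi\sqrt{-1}\,k\gamma_1}d\gamma_2=0$ for all integers $k\ne0$.
Their weight is a function of the coordinate along the chord.
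Ours is a power of a coordinate that vanishes on the chord.
This choice gives $DF=0$, and with it identity \eqref{eq:key}, which we have not found in the literature.

\section{Piecewise linear paths}\label{sec:PL}

For piecewise linear paths, \cite[Section 6]{FLS} asks how many consecutive levels of the log-signature can vanish.
For two non-collinear pieces, it checks that levels two and three are non-zero.
We conclude by using \eqref{eq:key} to treat all levels of this example at once.

\begin{example}[Two pieces]
In a suitable basis, two non-collinear pieces are $e_1+e_2$ and $e_1-e_2$.
Then $x=\gamma_2$ rises from $0$ to $1$ and returns, while $\gamma_1$ runs from $0$ to $2$.
Fix $N\ge0$; see Remark~\ref{rem:general}.
The series $F$ has constant term one, so level zero of \eqref{eq:key} shows that $D^NR\ell$ has constant term $\int_0^1x^Ndx=0$.
Level one then shows that the coefficient of $e_1$ in $D^NR\ell$ is
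\[
\int_0^1\gamma_1\,x^Ndx=-\frac1{N+1}\int_0^1x^{N+1}d\gamma_1=-\frac{2}{(N+1)(N+2)}\neq0 .
\]
Hence level $N+2$ of $\ell$ is non-zero.
We recover the classical fact that no homogeneous component of the Baker--Campbell--Hausdorff series vanishes.
\end{example}

\end{document}
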